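\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bN}{\mathbf N}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bm}{\mathbf m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\title[Capillary CMC disks]{Capillary constant mean curvature disks in $\RR^3$: large mean curvature and exceptional parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

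\begin{document}

\begin{abstract}
Struwe and Cheng constructed constant mean curvature disks meeting a surface $\Sigma\subset\RR^3$ at a prescribed angle, for almost every parameter and for mean curvature below that of a convex surface enclosing $\Sigma$. We remove the bound on the mean curvature. When $\Sigma$ is mean convex, we obtain a disk inside $\Sigma$ for every contact angle and every mean curvature below that of $\Sigma$. All these disks have index at most one. Finally, we show that ``almost every'' cannot be removed in general: there is a star-shaped surface which, for one contact angle, supports no minimal disk of index at most one.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement}
Let $\Sigma$ be the image of $S^2$ under a diffeomorphism of $\RR^3$. Write $\Omega$ for the region it bounds, $\bN$ for its outward unit normal, and $H_\Sigma=\Div_\Sigma\bN$. Let $\bB$ be the open unit disk. For $H\in\RR$ and $\tau\in(-1,1)$, an \emph{$(H,\tau)$-disk} is a smooth non-constant solution $u:(\overline\bB,\partial\bB)\to(\RR^3,\Sigma)$ of
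\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
\Delta u=H\,u_{x^1}\times u_{x^2}&\text{in }\bB,\\
u_r+\tau\,\bN(u)\times u_\theta\perp T_u\Sigma&\text{on }\partial\bB.
\end{array}\right.
\end{equation}
Such a map is a weakly conformal branched immersion with mean curvature $H$ and contact angle $\arccos\tau$. Its \emph{index} is that of the second variation of the capillary functional, recalled in \eqref{I}. Reversing the orientation of $\bB$ changes the signs of both $H$ and $\tau$, so we take $H\ge0$.

Cheng \cite[Theorem 1.1]{C}, extending Struwe \cite{S}, proved that if $H$ is less than the minimum mean curvature of a convex surface enclosing $\Sigma$, then for almost every $\lambda\in(0,1)$ that surface encloses a $(\lambda H,\lambda\tau)$-disk of index at most one. Our first result is that existence requires no bound on $H$.

\begin{thm}\label{A}
Let $H\ge0$ and $\tau\in(-1,1)$ be arbitrary. For almost every $\lambda\in(0,1)$ there is a $(\lambda H,\lambda\tau)$-disk of index at most one.
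\end{thm}

The second addresses the problem, raised in \cite[Remark 1.3]{C}, of finding conditions on $\Sigma$ under which no parameter is lost.

\begin{thm}\label{B}
Suppose $0\le H<\min_\Sigma H_\Sigma$. For every $\tau\in(-1,1)$ there is an $(H,\tau)$-disk $u$ of index at most one, with $u(\bB)\subset\Omega$ and with no branch points on $\partial\bB$.
\end{thm}

The third shows that some condition is necessary.

\begin{thm}\label{Cex}
There are a smooth star-shaped surface of revolution $\Sigma$ and a number $\tau\in(0,\frac12)$ for which no $(0,\tau)$-disk has index at most one. Hence ``almost every'' cannot be replaced by ``every'' in Theorem \ref{A} or in \cite[Theorem 1.1]{C}.
\end{thm}

\begin{rmk}
Our disks may have interior branch points, and those of Theorem \ref{A} may cross $\Sigma$. The surface of Theorem \ref{Cex} does support disks of higher index. We do not know whether $(H,\tau)$-disks of unrestricted index exist for all $\Sigma$, $H$ and $\tau$.
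\end{rmk}

\subsection{Context}
For $\tau=0$, almost everywhere existence for small $H$ is due to Struwe \cite{S}. Cheng \cite{C0} added the index bound, following his work with Zhou \cite{CZ}, and proved Theorem \ref{B} for $\tau=0$ and convex $\Sigma$. Gao and Zhu \cite{GZ} recently extended \cite{C} to higher codimension and variable contact angles. Their Euclidean theorem keeps both the convex barrier and the exceptional null set, and without a barrier their construction may return a sphere. B\"urger and Kuwert \cite{BK} treat free boundary disks with prescribed volume, where $H$ is a Lagrange multiplier. Geometric measure theory gives capillary surfaces with prescribed parameters but uncontrolled topology \cite{LZZ,DD}. For $H=\tau=0$ it also gives embedded disks; see \cite{SSWZ} and its references. To our knowledge Theorem \ref{A}, and Theorem \ref{B} for non-convex $\Sigma$ and $H>0$, are new even when $\tau=0$.

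\subsection{Outline}
We use the Sacks--Uhlenbeck perturbation of \cite{C} and Struwe's monotonicity trick. The enclosed volume is multivalued, so comparing the min-max level with the energy of a sphere, as in Brezis--Coron \cite{BC1}, does not by itself exclude spherical bubbles. For Theorem \ref{A} we therefore find critical points on the edge of the sublevel component containing the constants. If a sphere formed there, inflating or deflating it would give a path out of that component below the min-max level.

For Theorem \ref{B}, the index bounds the area of an \emph{immersed} disk by Hersch's method (compare \cite{L}). When $\tau\ne0$, however, the estimate deteriorates with each branch point. We get around this by a dichotomy. If the volume term is bounded above on the sublevel component, the min-max level has bounded difference quotients, and this suffices. Otherwise the component contains minimizers of a penalized volume-constrained problem, with multipliers close to the desired one. Osserman's surgery \cite{O,G,SW} shows that these cover immersed disks.

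For Theorem \ref{Cex}, we tune $\tau$ so that a catenoidal band inside a thin surface of revolution has zero capillary energy. The Jacobi field of the rotations, whose nodal domains we count in the spirit of \cite{RS}, determines the shape of a disk of index at most one. The associated conservation law then rules it out.

\subsection{Organization}
Section \ref{s2} introduces the functional and lists what we use from \cite{C}. Section \ref{s3} contains the compactness and area estimates, and Section \ref{s4} the mountain pass lemma. Theorems \ref{A} and \ref{B} are proved in Section \ref{s5}, and Theorem \ref{Cex} in Section \ref{s6}.

\section{The perturbed functional}\label{s2}
\subsection{Notation}
Let $u$ be an $(H,\tau)$-disk and $\nu$ its unit normal in the direction of $u_{x^1}\times u_{x^2}$. Put $A(v,w)=\nabla_v\nu\cdot w$ and $S(v,w)=\nabla_v\bN\cdot w$. On $\partial\bB$, away from branch points, let $\bn,\bt$ be the unit vectors along $u_r,u_\theta$, and let $\bm=\bN\times\bt$. With $\sigma=\bn\cdot\bN=\pm\sqrt{1-\tau^2}$ we have
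\begin{equation}\label{frame}
\bN=\sigma\bn+\tau\nu,\qquad \nu=\tau\bN+\sigma\bm,\qquad \bn=\sigma\bN-\tau\bm .
\end{equation}
The index of $u$ is the index on $C^\infty(\overline\bB)$ of
\begin{equation}\label{I}
I(\phi)=\int_\bB\big(|\nabla\phi|^2-|\nabla\nu|^2\phi^2\big)dx+\int_{\partial\bB}\frac{\tau A(\bn,\bn)-S(\bm,\bm)}{\sigma}\,\phi^2\,ds .
\end{equation}
The boundary measure is a smooth multiple of $d\theta$, even at branch points \cite[Section 4.1]{C}.

\subsection{Defining the perturbed functional}
Fix a compactly supported vector field $X$ with $|X|\le1$ which near $\Sigma$ is $\bN$ composed with the nearest point projection. We choose a metric $g$, a function $f$ and a parameter interval $\cI$ in one of two ways.

\smallskip\noindent\emph{Setting I} (for Theorem \ref{A}). Here $g$ is Euclidean, $f\equiv H>0$ and $\cI=[\lambda_0,1]$ with $\lambda_0>0$.

\smallskip\noindent\emph{Setting II} (for Theorem \ref{B}). Here $\cI=[1-s_0,1+s_0]$, where $0<s_0<1$, $(1+s_0)H<\min H_\Sigma$ and $(1+s_0)|\tau|<1$. Extend the signed distance from a collar of $\Sigma$ to a function $d$ on the exterior which has no critical points and equals $|y|$ for large $|y|$. Choose $d_0$ so that the level sets with $|d|\le3d_0$ have mean curvature greater than $(1+s_0)H$. Take $X$ and $f:\RR^3\to[0,H]$ supported in $\Omega\cup\{d<d_0\}$, with $f=H$ near $\overline\Omega$. Let $g$ be $e^{2\psi(d)}$ times the Euclidean metric, where $\psi$ is non-decreasing, zero for $d\le2d_0$, and eventually constant. The mean curvature $H_d$ of a level set becomes $e^{-\psi}(H_d+2\psi'|\nabla d|)$. So we can choose $\psi$ such that
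\begin{equation}\label{barrier}
\text{all level sets $\{d=t\}$, $t\ge-d_0$, have $g$-mean curvature $>\lambda f$ for all $\lambda\in\cI$.}
\end{equation}

For $p>2$ let $\cM=\{u\in W^{1,p}(\bB;\RR^3):u(\partial\bB)\subset\Sigma\}$. It has the homotopy type of the free loop space of $\Sigma$, so $\pi_1(\cM)=\mathbb Z$. Given a path $\gamma$ from a constant map to $u$, set
\[
Q=\tau\int_\bB X(u)\cdot u_{x^1}\times u_{x^2}-\int_{[0,1]\times\bB}\gamma^*\big((f+\tau\Div X)\,\mathrm{vol}\big).
\]
By Stokes' theorem, $-Q$ is the $f$-weighted signed volume swept out by $\gamma$, plus $\tau$ times the signed area swept out on $\Sigma$. It is invariant under reparametrization, and its period is $c=H|\Omega|+\tau|\Sigma|$; see \cite[Section 2.2]{C}.

Let $\widehat\cM$ be the universal cover of $\cM$ if $c\ne0$, and the connected double cover if $c=0$. Fix a lift $\cC_0$ of the sphere of constant maps. Then $Q$ is a function on $\widehat\cM$ vanishing on $\cC_0$, and the map $\widehat\cM\to\cM\times\RR$ given by the projection and $Q$ is proper. For $\lambda\in\cI$ and $\ep\in[0,1]$ define
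\begin{gather*}
D(u)=\frac12\int_\bB|\nabla u|_g^2,\qquad
P_{\ep,\lambda}(u)=\frac{\ep^{p-2}}p\int_\bB\big(1+|\nabla u|_g^2-2\lambda\tau X(u)\cdot u_{x^1}\times u_{x^2}\big)^{p/2},\\
E_{\ep,\lambda}=D-\lambda Q+P_{\ep,\lambda},\qquad D_\ep=D+P_{\ep,0}.
\end{gather*}
For Euclidean $g$, $E_{\ep,\lambda}$ is the functional $E_{\ep,p,\lambda f,\lambda\tau}$ of \cite{C}. Since $\lambda|\tau|\le\tau_0<1$ on $\cI$, the terms $P_{\ep,\lambda}$ and $P_{\ep,0}$ are comparable. Differentiating the integrand gives, for $p\le3$ and some $b_0>0$,
\begin{equation}\label{mono}
-\partial_\lambda\big(E_{\ep,\lambda}/\lambda\big)\ge b_0D_\ep,\qquad
|\partial_\lambda P_{\ep,\lambda}|+|\partial_\lambda^2P_{\ep,\lambda}|\le CP_{\ep,0}.
\end{equation}

\subsection{Regularity of critical points}
Fix $p$ close enough to $2$. We use the following facts from \cite{C}, with constants independent of $\ep$ and $\lambda$. For $\ep=0$, critical points are assumed smooth.
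\begin{enumerate}
\item[(F1)] For $\ep>0$, $E_{\ep,\lambda}$ is $C^2$, its critical points are smooth on $\overline\bB$, and Palais--Smale sequences with $D_\ep$ and $Q$ bounded subconverge (Propositions 2.10, 2.13, 2.16).
\item[(F2)] If a critical point satisfies $|\nabla u|\le1/t$ on $\bB$, with $t\le1$, then $t^{3/2}\|\nabla^2u\|_{L^4(\bB_t(x)\cap\bB)}\le C$ for all $x\in\overline\bB$ (Proposition 3.1, its interior version, and Remark 3.3).
\item[(F3)] A critical point with $\|\nabla u\|_\infty$ sufficiently small is constant (Proposition 3.4, whose proof includes $\ep=0$).
\item[(F4)] A finite energy solution of \eqref{bvp} in $W^{2,4}_{\rm loc}(\overline\bB\setminus\{x_0\})$, $x_0\in\partial\bB$, is smooth on $\overline\bB$ (Remark 2.15, Corollary 3.12).
\item[(F5)] An $(H,\tau)$-disk is weakly conformal, $\nabla u$ has finitely many zeros, each of finite order, and $\nu$ is smooth on $\overline\bB$. Its index equals that of the Hessian of the unperturbed functional (Lemma 1.4, Proposition 3.15, Corollary 3.16, Propositions 4.4 and 4.7).
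\end{enumerate}
In \cite{C} the metric is Euclidean and $f$ has compact support. The proofs involve $f$ only through its $C^1$ norm and the angle only through $\tau_0$, so they cover Setting I. They also give (F1)--(F3) in Setting II. Indeed, the boundary arguments and (F3) concern maps into a thin neighborhood of $\Sigma$, where $g$ is Euclidean. The interior arguments use only the structure conditions of \cite[Lemma 2.12]{C}, which are written for a variable metric and hold for $g$. In Setting II we apply (F4) and (F5) only to maps into $\overline\Omega$.

We also need the classification of Brezis and Coron \cite[Lemma A.1]{BC2}. A non-constant finite energy solution of $\Delta v=hv_{x^1}\times v_{x^2}$ on $\RR^2$, $h>0$, is a rational map of some degree $k\ge1$ onto a round sphere of radius $2/h$. In particular $D(v)=16\pi k/h^2$.

\section{Main estimates}\label{s3}
\subsection{Compactness}
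\begin{prop}\label{blow}
Let $u_j$ be non-constant critical points of $E_{\ep_j,\lambda_j}$ of index at most one. Assume $0\le\ep_j\to0$, $\lambda_j\to\lambda$ and $D_{\ep_j}(u_j)\le C$. Along a subsequence, one of the following holds.
\begin{enumerate}
\item[(a)] For some M\"obius maps $m_j$ of $\bB$, the maps $u_j\circ m_j$ converge in $C^1_{\rm loc}(\bB)$ to a $(\lambda H,\lambda\tau)$-disk $v$ of index at most one.
\item[(b)] There are $x_j\in\bB$ and $t_j\to0$, with $\ep_j/t_j\to0$ and $(1-|x_j|)/t_j\to\infty$, such that $u_j(x_j+t_j\,\cdot)-u_j(x_j)$ converges in $C^1_{\rm loc}(\RR^2)$ to a non-constant finite energy solution of $\Delta v=\lambda Hv_{x^1}\times v_{x^2}$.
\end{enumerate}
In Setting II, (a) holds, $v(\bB)\subset\Omega$, and $v_r\cdot\bN>0$ on $\partial\bB$.
\end{prop}

\begin{proof}
In Setting II the $u_j$ are uniformly bounded, by the maximum principle outside a large ball, where $g$ is flat and $f$ and $X$ vanish \cite[Proposition 3.5(a)]{C}.

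Let $1/t_j=|\nabla u_j(x_j)|=\max|\nabla u_j|$. By (F3), $t_j$ is bounded. If $t_j\not\to0$, then (F2) gives a non-constant limit $v$ in $C^1(\overline\bB)$. Otherwise we rescale by $t_j$ about $x_j$, flattening $\partial\bB$ conformally if $(1-|x_j|)/t_j$ stays bounded, and translating in the target if necessary. By (F2) we get a non-constant $C^1_{\rm loc}$ limit $v\in W^{2,4}_{\rm loc}$ of finite energy, on the plane or on the closed half-plane.

Rescaling turns the coefficient $\ep_j^{p-2}$ into $(\ep_j/t_j)^{p-2}$. As $D_{\ep_j}(u_j)\le C$, we may assume $\ep_j/t_j\to\ell<\infty$. If $\ell>0$ then $\nabla v\in L^2\cap L^p$, and we argue as in \cite[Proposition 6.1(a)]{C}. Test the limit equation with $\chi(y/R)\,y\cdot\nabla v$, where $\chi$ is a cutoff. The term $Q$ contributes nothing, and the terms involving $\nabla\chi$ vanish as $R\to\infty$. What remains is a quantity comparable to $(p-2)\ell^{p-2}\int|\nabla v|^p$, which must therefore vanish. This is impossible, so $\ell=0$ and $v$ solves the unperturbed problem. Its Hopf differential is holomorphic, integrable, and real along the boundary if there is one. Hence $v$ is weakly conformal.

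Consider Setting II. By \eqref{barrier} and conformality, for large $a$ the function $e^{ad(v)}$ is subharmonic where $d(v)>-d_0$, and strictly so where also $\nabla v\ne0$. Thus the function equal to $e^{ad(v)}$ off $v^{-1}(\overline\Omega)$ and to $1$ on it is bounded and subharmonic. On the disk or half-plane it is identically $1$, by the maximum principle or Phragm\'en--Lindel\"of. On the plane it is constant, and strictness again forces the value $1$. So $v$ maps into $\overline\Omega$.

The plane cannot occur in this setting. For $H=0$ this is Liouville's theorem. For $H>0$, $\overline\Omega$ would contain a ball of radius $2/(\lambda H)$, and translating it until it touches $\Sigma$ would give $\min H_\Sigma\le\lambda H$.

In either setting, the disk and half-plane cases give a $(\lambda H,\lambda\tau)$-disk by (F4). Since $\ep_j/t_j\to0$, the Hessians converge on variations supported away from the possible puncture. A logarithmic cutoff and (F5) then give index at most one, as in \cite[Section 6]{C}. The last assertions follow from the strong maximum principle and Hopf's lemma applied to $e^{ad(v)}$.
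\end{proof}

\subsection{An area bound for immersed disks}
\begin{prop}\label{area}
Let $u$ be an immersed $(H,\tau)$-disk in $\overline\Omega$ of index at most one, with $\sigma>0$ and $0\le H\le\min H_\Sigma-\kappa$ for some $\kappa>0$. Then $D(u)\le C(\Omega,\kappa)$.
\end{prop}

\begin{proof}
Let $k_g$ be the geodesic curvature of the boundary. By \eqref{frame}, $S(\bt,\bt)=\sigma k_g+\tau A(\bt,\bt)$. Also $\operatorname{tr}A=-H$. So the boundary coefficient in \eqref{I} equals $k_g-(H_\Sigma+\tau H)/\sigma$.

By Hersch's lemma \cite{He}, there is a conformal embedding $\overline\bB\to S^2$ whose three components are orthogonal to the first eigenfunction of $I$. On each of them $I\ge0$, and the total Dirichlet integral is at most $8\pi$. Sum the three inequalities, and use Gauss--Bonnet with Gauss curvature $\frac12(H^2-|A|^2)$:
\[
\int\frac{|A|^2+H^2}2+\int_{\partial}\frac{H_\Sigma+\tau H}\sigma\,ds\le10\pi .
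\]
Hence the boundary length is at most $10\pi/\kappa$, and $H^2D(u)\le20\pi$. Integrating the Laplacian of $\frac12|u-y_0|^2$, with $y_0\in\Omega$, gives $2D(u)\le\operatorname{diam}(\Omega)\big(10\pi/\kappa+HD(u)\big)$. Since $HD(u)\le\sqrt{20\pi D(u)}$, the bound follows.
\end{proof}

\section{Existence of critical points}\label{s4}
Fix $\ep>0$, and let $e_\ep$ be the value of $E_{\ep,\lambda}$ on $\cC_0$. If $u$ is near a constant map $u_0$ in $\widehat\cM$, then $\lambda|Q(u)-Q(u_0)|\le(\tau_0+C\operatorname{osc}u)D(u)$. Therefore
\begin{equation}\label{locmin}
E_{\ep,\lambda}(u)\ge E_{\ep,\lambda}(u_0)+c_\ep\|\nabla u\|_p^p\qquad\text{for some }c_\ep>0.
\end{equation}
For $\lambda$ in a subinterval of $\cI$, let $T_\lambda\subset\{E_{\ep,\lambda}\le e_\ep\}\setminus\cC_0$ be non-empty sets which increase (weakly) with $\lambda$. Let $\omega_\ep(\lambda)$ be the infimum of $\max_\gamma E_{\ep,\lambda}$ over paths $\gamma$ from $\cC_0$ to $T_\lambda$. By \eqref{locmin}, $\omega_\ep(\lambda)>e_\ep$. By \eqref{mono}, $\omega_\ep(\lambda)/\lambda$ is non-increasing. The next result combines Struwe's trick with an argument in the style of Hofer \cite{Ho}.

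\begin{prop}\label{pass}
Suppose that $\omega_\ep(\lambda)/\lambda$ is differentiable at an interior point $\lambda$, with derivative at least $-\Lambda$. Then $E_{\ep,\lambda}$ has a non-constant critical point $u$ at level $\omega_\ep(\lambda)$, of index at most one, with $D_\ep(u)\le C(\Lambda+1)$ and $C$ independent of $\ep$. Moreover $u\in\overline\cB$, where $\cB$ is the component of $\{E_{\ep,\lambda}<\omega_\ep(\lambda)\}$ containing $\cC_0$.
\end{prop}

\begin{proof}
Write $E=E_{\ep,\lambda}$ and $\omega=\omega_\ep(\lambda)$. For large $k$ put $\lambda_k=\lambda-1/k$ and $\alpha_k=\lambda(\Lambda+2)/k$. There is a path $\gamma_k$ from $\cC_0$ to $T_{\lambda_k}\subset T_\lambda$ on which $E_{\ep,\lambda_k}/\lambda_k\le(\omega+\alpha_k)/\lambda$. By \eqref{mono}, along $\gamma_k$ we have $E\le\omega+\alpha_k$, and $D_\ep\le C_0:=2(\Lambda+2)/b_0$ wherever $E\ge\omega$. Let $K$ be the set of critical points at level $\omega$ with $D_\ep\le C_0+1$. It is compact by (F1).

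Given $\delta>0$, (F1) bounds $\|dE\|$ from below at points with $E$ close to $\omega$, $D_\ep\le C_0+1$ and $\dist(\cdot,K)\ge\delta/2$. Apply to $\gamma_k$ a pseudo-gradient flow of speed at most one, cut off to levels near $\omega$. Run it for a fixed time less than $\delta/2$, so short that $D_\ep$ cannot rise from $C_0$ to $C_0+1$. For large $k$ we obtain a path $\gamma$ from $\cC_0$ to $T_\lambda$ whose points with $E\ge\omega$ all lie within $\delta$ of $K$.

Let $\mathcal F=\{E\le\omega\}\setminus\overline\cB$. The definition of $\omega$ gives $T_\lambda\subset\mathcal F$. We claim that $K\cap\overline\cB\cap\overline{\mathcal F}\ne\emptyset$. If not, $K$ is the disjoint union of the compact sets $K_1=K\cap\overline\cB$ and $K_2=K\cap\overline{\mathcal F}$. Choose $2\delta$ smaller than $\dist(K_1,\overline{\mathcal F})$ and $\dist(K_2,\overline\cB)$. From its last time in $\overline\cB$ to its next time in $\overline{\mathcal F}$, the path $\gamma$ has $E\ge\omega$. This connected piece lies within $\delta$ of just one of $K_1,K_2$, yet it meets both $\overline\cB$ and $\overline{\mathcal F}$. That is a contradiction.

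Take $u\in K\cap\overline\cB\cap\overline{\mathcal F}$. It is non-constant by \eqref{locmin}. Suppose its index is at least two. In a chart at $u$, let $V$ be a plane on which the Hessian is negative definite and $W$ a closed complement. Choose a small ball $B_V\subset V$ and then a much smaller ball $B_W\subset W$. Then $E$ is strictly concave on each $B_V\times\{w\}$, and $E<\omega$ on the connected set $Z=\partial B_V\times B_W$. Every point of $B_V\times B_W$ is joined to $Z$ by a segment along which $E$ strictly decreases. Since $u\in\overline\cB$, this shows first that $Z\subset\cB$, and then that all points near $u$ with $E\le\omega$ lie in $\overline\cB$. This contradicts $u\in\overline{\mathcal F}$.
\end{proof}

\section{Proof of the existence theorems}\label{s5}
\subsection{Proof of Theorem \ref{A}}
The case $H=0$ is contained in \cite{C}. For $H>0$ we work in Setting I with $T_\lambda=\{E_{\ep,\lambda}<0\}$, which increases with $\lambda$ by \eqref{mono}. Put $R=2/(\lambda H)$ and $s(\lambda)=\frac43\pi R^2$.

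\begin{lemm}\label{below}
For each $\lambda\in\cI$, the set $T_\lambda$ is non-empty for small $\ep$, and $\limsup_{\ep\to0}\omega_\ep(\lambda)<s(\lambda)$.
\end{lemm}

\begin{proof}
Choose coordinates so that near $0$ the surface $\Sigma$ is the graph of a function $\psi(y^1,y^2)=O(|y|^2)$. Let $v$ parametrize conformally, with inward normal, the larger cap of a sphere of radius $R$ bounded by $\{|y|=\delta,\ y^3=0\}$. Let $\Psi(y)=y+\chi(|y|/\delta)\psi(y^1,y^2)e_3$, where $\chi=1$ on $[0,3]$ and $\chi=0$ on $[4,\infty)$. Then $\gamma(t)=\Psi\circ(tv)$, $0\le t\le2$, is a path in $\widehat\cM$ starting in $\cC_0$.

The cap has area $4\pi R^2-\pi\delta^2+O(\delta^4)$ and encloses volume $\frac43\pi R^3+O(\delta^4)$. Also $|d\Psi-\mathrm{id}|\le C\delta$, and the part of $tv$ moved by $\Psi$ has area $O(\delta^2)$. Hence
\[
E_{0,\lambda}(\gamma(t))\le\big(4\pi R^2-(1-|\tau|)\pi\delta^2\big)t^2-\tfrac83\pi R^2t^3+C\delta^3 .
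\]
For small $\delta$ the right side is negative at $t=2$, and its maximum is at most $s(\lambda)-c\delta^2$ with $c>0$. Finally, $P_{\ep,\lambda}\to0$ uniformly on $\gamma$.
\end{proof}

The functions $\omega_\ep(\lambda)/\lambda$ are monotone, and uniformly bounded on $\cI$ for small $\ep$. By Fatou's lemma, for almost every $\lambda$ their derivatives at $\lambda$ are bounded along some sequence $\ep_j\to0$. Fix such a $\lambda$. Let $u_j$ and $\cB_j$ be given by Proposition \ref{pass}, and apply Proposition \ref{blow}. Since $\lambda_0$ is arbitrary, it remains only to exclude alternative (b).

Suppose (b) holds, with $v$ of degree $k$. By Lemma \ref{below} we can fix $t_*\in(-1,0)$ so close to $-1$ that
\[
\limsup_j\omega_{\ep_j}(\lambda)<s(\lambda)(3t_*^2+2t_*^3).
\]
Let $\varphi=\chi(|y|/L)(v-v(\infty))$ and $\varphi_j=\varphi((\cdot-x_j)/t_j)$. For large $j$, $\varphi_j$ has compact support in $\bB$. Consider
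\[
\beta_j(t)=E_{\ep_j,\lambda}(u_j+t\varphi_j)-E_{\ep_j,\lambda}(u_j),\qquad t\in[t_*,1].
\]
The contribution of $P_{\ep_j,\lambda}$ tends to $0$ in $C^2$, because $\ep_j/t_j\to0$. The remainder is a cubic polynomial in $t$. As $j\to\infty$ and then $L\to\infty$, it converges to the change in energy when the sphere $v$ is dilated by the factor $1+t$, namely
\[
\beta(t)=k\,s(\lambda)\big(3(1+t)^2-2(1+t)^3-1\big)=-k\,s(\lambda)(3t^2+2t^3).
\]
Here $\beta''(0)<0$, and $t\beta'(t)<0$ for $t\in[t_*,1]\setminus\{0\}$.

Fix $L$ and then $j$ large, and take $w\in\cB_j$ very close to $u_j$. The function $t\mapsto E_{\ep_j,\lambda}(w+t\varphi_j)$ is $C^2$-close to $\omega_{\ep_j}(\lambda)+\beta$. So it increases up to a single maximum and then decreases, and it is negative at both $t_*$ and $1$. Starting from $t=0$, it is therefore non-increasing in one of the two directions. This joins $w$ to $T_\lambda$ below the level $\omega_{\ep_j}(\lambda)$, contradicting the definition of that level. \qed

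\subsection{Proof of Theorem \ref{B}}
We work in Setting II and write $E=E_{0,1}=D-Q$. Choose a constant map $c_1\in\widehat\cM\setminus\cC_0$ with $Q(c_1)\ge0$. Let $\omega\ge0$ be the infimum of $\max_\gamma E$ over paths from $\cC_0$ to $T=\{E<0\}\cup\{c_1\}$. Let $\cB$ be the component of $\{E<\omega\}$ containing $\cC_0$, or the empty set if $\omega=0$. Then $\cB\cap T=\emptyset$, so
\[
0\le E<\omega\ \text{ on }\cB,\qquad E=\omega\ \text{ on }\partial\cB .
\]

\medskip\noindent\textit{Case 1: $Q\le\Lambda$ on $\cB$ for some $\Lambda\ge0$.}

For $\lambda\ge1$ take $T_\lambda=\{E_{\ep,1}<0\}\cup\{c_1\}\subset T$ in Section \ref{s4}. Each path from $\cC_0$ to this set contains a point with $E=\omega$ and $Q\le\Lambda$: its first point outside $\cB$. Therefore
\[
\omega_\ep(1+s)\ge\omega-s\Lambda,\qquad\text{while}\qquad\limsup_{\ep\to0}\omega_\ep(1)\le\omega .
\]
Choose $s_j\downarrow0$, and then $\ep_j\downarrow0$ with $\omega_{\ep_j}(1)\le\omega+s_j$. On $[1,1+s_j]$ the monotone function $\omega_{\ep_j}(\lambda)/\lambda$ drops by at most $(\omega+\Lambda+1)s_j$. So its derivative is at least $-(\omega+\Lambda+2)$ at some $\lambda_j\in(1,1+s_j)$. Propositions \ref{pass} and \ref{blow} now give the required disk.

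\medskip\noindent\textit{Case 2: $\sup_\cB Q=\infty$.}

For each large $L$ we construct an immersed $(\lambda H,\lambda\tau)$-disk in $\overline\Omega$, of index at most one, with $\sigma>0$ and $|\lambda-1|\le CL^{-1/2}$. By Proposition \ref{area} these disks have uniformly bounded area. Proposition \ref{blow} with $\ep_j=0$ then finishes the proof as $L\to\infty$.

\smallskip\noindent\textbf{Step 1: A penalized minimizer.}
Choose a value $q>\sqrt{2\omega L}$ taken by $Q$ on $\cB$, and put
\[
F=E+\frac{(Q-q)^2}{2L},\qquad\mu=\inf_\cB F<\omega .
\]
We regularize $F$ by $F_\ep(u)=\max_{|s|\le s_0}G_\ep(u,s)$, where
\[
G_\ep(u,s)=E_{\ep,1+s}(u)+sq-\tfrac L2s^2=E(u)+P_{\ep,1+s}(u)+s(q-Q(u))-\tfrac L2s^2 .
\]
Let $\mathcal U_\ep=\cB\cap\{F_\ep<\omega\}$. Taking $s=0$ and $s=\pm\sqrt{2\omega/L}$ shows that on $\mathcal U_\ep$
\[
P_{\ep,1}<\omega,\qquad|Q-q|\le\sqrt{2\omega L}.
\]
So on $\mathcal U_\ep$ we have $F\le F_\ep$ and $D=E+Q>0$, and $D_\ep$ is bounded independently of $\ep$. Since $F_\ep\to F$ pointwise on $\cB\cap\{F<\omega\}$, it follows that $\inf_{\mathcal U_\ep}F_\ep\to\mu$.

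By \eqref{mono}, for large $L$ and $u\in\mathcal U_\ep$ we have $\partial_s^2G_\ep\le-L/2$, and the maximizer $s(u)$ satisfies $|s(u)|\le CL^{-1/2}<s_0$. Thus $F_\ep$ is $C^2$ on $\mathcal U_\ep$, with $dF_\ep(u)=dE_{\ep,1+s(u)}(u)$. For $\omega'<\omega$ the set $\cB\cap\{F_\ep\le\omega'\}$ is closed, because $E\le F_\ep$. Ekeland's principle therefore gives a minimizing sequence with $dF_\ep\to0$, along which we may assume that $s(u)$ converges. By (F1) it subconverges to a minimizer $u_\ep\in\mathcal U_\ep$.

This $u_\ep$ is a non-constant critical point of $E_{\ep,1+s(u_\ep)}$. The Hessian of that functional differs from the non-negative Hessian of $F_\ep$ by a form of rank at most one, so the index is at most one. Proposition \ref{blow} gives a $(\lambda H,\lambda\tau)$-disk $v$ of index at most one, with $|\lambda-1|\le CL^{-1/2}$. The M\"obius group is connected and preserves $D$ and $Q$. So after reparametrizing we have smooth maps
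\[
u_j\in\cB,\qquad F(u_j)\to\mu,\qquad u_j\to v\ \text{ in }C^1_{\rm loc}(\bB).
\]

\smallskip\noindent\textbf{Step 2: Passing from energy to area.}
Let $\cA$ denote $g$-area, and let $F^\cA\le F$ be $F$ with $D$ replaced by $\cA$. Suppose $(w_t)_{t\in[0,1]}$ is a path of smooth maps, continuous in $C^\infty$, with $w_0\in\cB$ and $\cA(w_t)-Q(w_t)<\omega$. We claim that $F^\cA(w_1)\ge\mu$.

For a metric $k$ on $\overline\bB$, let $\phi_k$ be the conformal diffeomorphism from the flat disk $(\overline\bB,g_0)$ to $(\overline\bB,k)$ fixing three given boundary points. It depends continuously on $k$ \cite{ES}. For $k_t=\delta g_0+w_t^*g$, the energy $D(w_t\circ\phi_{k_t})$ is at most the area of $k_t$, which tends to $\cA(w_t)$ uniformly as $\delta\to0$.

For $k=\delta g_0+s\,w_0^*g$ with $s\in[0,1]$, we have $D(w_0\circ\phi_k)\le D(w_0)$. Indeed, if $a\ge b$ are the eigenvalues of $w_0^*g$, the energy density becomes $\frac12(a/\eta+b\eta)$ with $\eta^2=\frac{\delta+sa}{\delta+sb}$. This is at most $\frac12(a+b)$, since $\eta\ge1$ and $b\eta\le a$.

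Together these two paths join $w_0$ to $w_1\circ\phi_{k_1}$ within $\{E<\omega\}$ when $\delta$ is small. Hence $F(w_1\circ\phi_{k_1})\ge\mu$, and the claim follows as $\delta\to0$.

Now fix $x_0\in\bB$ and $y_0=v(x_0)\in\Omega$. Let $\vartheta$ be a smooth $2$-form with $d\vartheta=f\,\mathrm{vol}$. Let $U=\bB_\varrho(x_0)$, and let $w$ be a Lipschitz map equal to $v$ off a compact subset of $U$. Assume $\cA(w|_U)\le C_1\varrho^2$ and $|w-y_0|\le C_1\varrho$ on $U$. If $\varrho$ is small in terms of $C_1$, we claim that
\begin{equation}\label{almost}
\cA(w|_U)-\cA(v|_U)\ge-C_2\Big|\int_U(w^*\vartheta-v^*\vartheta)\Big|,
\end{equation}
with $C_2$ independent of $w$.

By mollification we may take $\varphi=w-v$ smooth. Let $\chi$ be a cutoff equal to $1$ on $U$ and supported in $\bB_{2\varrho}(x_0)$, with $|\nabla\chi|\le C/\varrho$. The homotopy $u\mapsto y_0+(1-s\chi)(u-y_0)$, $s\in[0,1]$, takes $u_j$ and $u_j+\varphi$ to the same map. For large $j$, both $\cA$ and $Q$ vary by at most $C\varrho^2$ along the resulting path from $u_j$ to $u_j+\varphi$. As $\mu<\omega$, the first claim applies. It gives $F^\cA(u_j+\varphi)\ge\mu\ge F^\cA(u_j)-o(1)$. Letting $j\to\infty$ proves \eqref{almost}.

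\smallskip\noindent\textbf{Step 3: All branch points are false.}
Let $x_0\in\bB$ be a branch point of $v$. We use Gulliver's local description \cite{G}. After a rigid motion, there is a $C^1$ complex coordinate $\zeta$ centered at $x_0$ in which $v=(\zeta^m,\psi(\zeta))$. For each $m$-th root of unity $\kappa$, the difference $\psi(\zeta)-\psi(\kappa\zeta)$ either vanishes near $0$ or equals $\operatorname{Re}(a\zeta^n)+o(|\zeta|^n)$ with $a\ne0$. In the latter case the expansion may be differentiated once.

Suppose the latter case occurs. Then there is a $C^1$ arc $\alpha$ issuing from $0$ such that $v\circ\alpha=v\circ(\kappa\alpha)$, and the two sheets cross transversally away from $0$. We perform Osserman's surgery \cite{O}. Choose a bi-Lipschitz chart $[-2,2]^2$ in $U$ in which short initial pieces of the two arcs form $[-1,1]\times\{0\}$, with $v(x,0)=v(-x,0)$. Let $\Theta$ be a piecewise linear homeomorphism from the square slit along $\{0\}\times[-1,1]$ to the square slit along $[-1,1]\times\{0\}$. We require $\Theta$ to be the identity on the outer boundary and to send $(0^\pm,y)$ to $(\pm(1-|y|),0^{\operatorname{sgn}y})$.

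The map $w=v\circ\Theta$, extended by $v$, is Lipschitz. It has the same image, area and integral of $\vartheta$ as $v$. Along part of the vertical slit it has a crease, where the outward conormals $\eta_1,\eta_2$ of the two sheets have non-zero sum. Choose a constant vector $Z$ with $Z\cdot(\eta_1+\eta_2)<0$ on a short piece of the crease, and a Lipschitz cutoff $\chi\ge0$ supported near that piece. At $t=0$, the derivative of the area of $w+t\chi Z$ is
\[
\int_{\rm crease}\chi\,Z\cdot(\eta_1+\eta_2)\,ds+O\Big(\int\chi\,d\cA\Big),
\]
and the derivative of $\int(w+t\chi Z)^*\vartheta$ is $O(\int\chi\,d\cA)$. Narrow the support of $\chi$ without changing its values on the crease. For small $t>0$ this contradicts \eqref{almost}.

So $\psi$ is a function of $\zeta^m$. Its graph is $C^1$, because $\nu$ is continuous, and has constant mean curvature off one point. It is therefore analytic. Thus near each point of $\bB$, the map $v$ is a branched cover of an embedded analytic surface.

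\smallskip\noindent\textbf{Step 4: The underlying immersed disk.}
We factor $v$ as in \cite{GOR}. The oriented germs of these embedded surfaces form a Riemann surface $Y$, which is Hausdorff by analyticity. We have $v=\bar v\circ\pi$, with $\pi:\bB\to Y$ holomorphic and onto, and $\bar v$ a conformal immersion. Since $v:\bB\to\Omega$ is proper, so is $\pi$.

Hence $Y$ is non-compact and has finite fundamental group, so it is simply connected. There is no proper holomorphic map $\bB\to\mathbb C$. Thus $Y=\bB$ and $\pi$ is a finite Blaschke product, which is unramified on $\partial\bB$. It follows that $\bar v$ extends to a $(\lambda H,\lambda\tau)$-disk with $\bar v_r\cdot\bN>0$, immersed on all of $\overline\bB$. Composing a test function with $\pi$ multiplies \eqref{I} by $\deg\pi$, so $\bar v$ has index at most one. This completes Case 2 and the proof. \qed

\section{An exceptional contact angle}\label{s6}
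\subsection{The surface}
Let $(\rho,z)$ be the cylindrical radius and height, and let $\bN_\rho$, $\nu_\rho$ denote radial components. Fix a smooth even function $w$ on $(-1,1)$ with
\[
w'<0\ \text{on }(0,1),\qquad w''(0)<0,\qquad w(\tfrac14)=3,\qquad w=\sqrt{1-\rho^2}\ \text{ for }\rho\ge\tfrac12 .
\]
For small $h>0$ let $\Sigma=\{|z|=hw(\rho),\ \rho\le1\}$. This is a smooth star-shaped surface, on which $\bN_\rho/\rho$ is smooth and positive. Constants below are independent of $h$.

On $\{\rho\ge\frac12\}$ the surface is an oblate spheroid, so the meridian curvature $\kappa_1$ exceeds the other principal curvature $\kappa_2=\bN_\rho/\rho$. There is $\rho_1\in(\frac12,1)$, independent of $h$, such that the tangent planes at points with $\rho\ge\rho_1$ are supporting planes of $\Sigma$. For $\rho\le\rho_1$ we have $\bN_\rho\le Ch$.

\subsection{Disks of index at most one}
In this subsection and the next, $|\tau|\le2h$ and $u$ is a $(0,\tau)$-disk of index at most one. We write $z$ also for the harmonic function $u^3$. Let $K=e_3\times u$ and $J=\nu\cdot K$. Rotations about the axis preserve \eqref{bvp}. So $J$ satisfies the Jacobi equation and the Robin condition associated with $I$, first away from branch points and then everywhere by continuity.

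\begin{lemm}\label{nodal}
The function $z$ has no critical point in $\overline\bB$. In particular $u$ is an immersion, $\sigma$ is constant and $|\nu_3|<1$. The zero set of $J$ is a single arc $\Gamma$, on which $\nabla J\ne0$. Its endpoints are the only critical points of $z|_{\partial\bB}$, and they are non-degenerate.
\end{lemm}

\begin{proof}
By \eqref{frame}, the smooth unit field $\hat\bt=\nu\times\bN/\sqrt{1-\tau^2}$ on $\partial\bB$ equals $\pm\bt$ away from branch points, and
\begin{equation}\label{t3}
\hat\bt_3=-\frac{\bN_\rho}{\rho\sqrt{1-\tau^2}}\,J .
\end{equation}

Suppose $J\equiv0$. Then $z$ is constant, and $u$ covers a horizontal disk of some radius $R$. Since $|\bN_3|=|\tau|$ on its boundary, $R>\frac12$. Formula \eqref{I} becomes $\int|\nabla\phi|^2-\frac{\kappa_1}{\kappa_2R}\int_\partial\phi^2ds$. This is negative definite on the span of $1,u^1,u^2$, which are Steklov eigenfunctions with eigenvalues $0,1/R,1/R$. That contradicts the index bound.

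So $J$ is a first or second eigenfunction of $I$, and by Courant's theorem it has at most two nodal domains. Its zeros have finite order. A zero of order $k$ emits $2k$ nodal arcs if it is interior and $k$ arcs if it lies on the boundary. By Euler's formula, $J$ has at most two zeros on $\partial\bB$. If it has two, its zero set is one arc on which $\nabla J\ne0$, and $J_\theta\ne0$ at the ends.

Consider the holomorphic function $\Phi=2\zeta\,\partial_\zeta z$, where $\zeta=x^1+ix^2$. On $\partial\bB$ it equals $z_r-iz_\theta$. By \eqref{t3} and (F5) its boundary zeros have finite order. Let $Z_i\ge1$ and $Z_b$ count its interior and boundary zeros with multiplicity. By the argument principle, the real line spanned by $\Phi$ extends to a loop $\partial\bB\to\RR P^1$ of degree $2Z_i+Z_b$. By \eqref{t3} this line is the real axis only at zeros of $J$. Hence $J$ has exactly two boundary zeros, $Z_i=1$ and $Z_b=0$. The lemma follows.
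\end{proof}

\begin{lemm}\label{vertical}
We have $|\nu_3|\le Ch$ on $\overline\bB$.
\end{lemm}

\begin{proof}
The function $\operatorname{artanh}\nu_3$ is, up to sign, the logarithm of the modulus of the Gauss map. It is harmonic, so $|\nu_3|$ attains its maximum at some $x_0\in\partial\bB$. By \eqref{frame}, $|\nu_3-\tau\bN_3|\le\bN_\rho$ on $\partial\bB$. It therefore suffices to exclude the case where $\rho(x_0)>\rho_1$ and $|\nu_3(x_0)|>|\tau|$. Say $\nu_3(x_0)>0$, the other sign being symmetric. The tangent plane of $\Sigma$ at $u(x_0)$ is supporting and $u$ is harmonic, so $\sigma>0$.

Differentiating $\nu\cdot\bN=\tau$ gives $A(\bt,\bn)=-S(\bt,\bm)=-(\kappa_1-\kappa_2)\bN_\rho^{-2}\,\bt_3\bm_3$. Also $\sigma\bm_3=\nu_3-\tau\bN_3$ and $\operatorname{tr}A=0$. Hence, on $\partial\bB$ near $x_0$,
\[
\bt_3\,\partial_\bn\nu_3+\bn_3\,\partial_\bt\nu_3=(1-\nu_3^2)A(\bt,\bn)=-c\,\bt_3
\]
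for a positive function $c$. If $\bt_3(x_0)\ne0$, this gives $\partial_\bn\nu_3(x_0)<0$.

Otherwise $x_0$ is the non-degenerate maximum or minimum of $z|_{\partial\bB}$, and Hopf's lemma gives $\bn_3\,\partial_\bt\bt_3<0$ there. Differentiating the identity along the boundary, we get at $x_0$
\[
\partial_\bn\nu_3=-c-\frac{\bn_3}{\partial_\bt\bt_3}\,\partial_\bt^2\nu_3\le-c<0 .
\]
In both cases $x_0$ cannot be a maximum point of $\nu_3$.
\end{proof}

At an endpoint of $\Gamma$ off the axis, $\nu$ lies in the meridian plane. So $\nu\cdot\bN=\tau$ and Lemma \ref{vertical} give $\bN_\rho\le Ch$. Both endpoints therefore lie in $\{\rho\le\rho_2\}$, for some $\rho_2\in(\frac12,1)$ independent of $h$, and $|\bN_3|$ is close to $1$ there. Since $\bn_3=\sigma\bN_3+O(h)$ has opposite signs at the two endpoints, one lies on the upper half of $\Sigma$ and the other on the lower half.

\subsection{The nodal arc and the flux}
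For variables $(\bar\rho,z,\xi)\in\RR^3$ define
\[
a=\bar\rho\sech\xi,\qquad b=z-a\xi,\qquad U=az+\tfrac12a^2(\sinh\xi\cosh\xi-\xi).
\]
Thus $\bar\rho=a\cosh((z-b)/a)$ is the catenary through $(\bar\rho,z)$ with normal $(\sech\xi,-\tanh\xi)$. Direct differentiation gives
\begin{equation}\label{HJ}
dU-b\,da=\bar\rho\,(\sech\xi\,dz+\tanh\xi\,d\bar\rho).
\end{equation}
Along $\Gamma$ write $\nu=\sech\xi\,\mathbf e-\tanh\xi\,e_3$, with $\mathbf e$ a horizontal unit vector. Then $\xi=O(h)$. Since $J=0$, we have $u=\bar\rho\,\mathbf e+ze_3$ with $\bar\rho=\pm\rho$. This defines $a,b,U$ on $\Gamma$.

\begin{lemm}\label{fold}
Along $\Gamma$, the function $b$ is strictly monotone, $|da|\le Ch|db|$, and $\rho$ varies by at most $Ch^2$.
\end{lemm}

\begin{proof}
From $\nu\cdot du=0$ we get $d\bar\rho=\sinh\xi\,dz$. With $\vartheta=dz-a\,d\xi$, this yields
\[
da=\tanh\xi\;\vartheta,\qquad db=(1-\xi\tanh\xi)\,\vartheta .
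\]
Let primes denote derivatives along $\Gamma$. The map $u$ is conformal and $\nu$ is anticonformal. So in the direction obtained by rotating the tangent of $\Gamma$ through a right angle, their derivatives are $\nu\times u'$ and $-\nu\times\nu'$. The derivative of $J$ in that direction is
\[
\nu\cdot\big(e_3\times(\nu\times u')\big)-(\nu\times\nu')\cdot K=z'-a\xi' .
\]
By Lemma \ref{nodal}, $\vartheta$ never vanishes on $\Gamma$. This proves the first two assertions. The third follows because $b=O(h)$ and $\rho=|a|\cosh\xi$.
\end{proof}

Next consider the flux form
\[
\alpha=\nu\cdot(K\times du)=K\cdot u_{x^1}\,dx^2-K\cdot u_{x^2}\,dx^1=\rho\,(\nu_\rho\,dz-\nu_3\,d\rho).
\]
It is closed, since $u$ is harmonic. For $y\in\Sigma$, let $W(y)$ be the integral of $\rho\,ds$ along the meridian from $y$ to the equator, counted negatively on the lower half. The boundary condition and \eqref{HJ} give
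\begin{equation}\label{flux}
\alpha=\tau\,dW\ \text{ along }\partial\bB,\qquad\alpha=dU-b\,da\ \text{ along }\Gamma .
\end{equation}

\subsection{Proof of Theorem \ref{Cex}}
We first choose $\tau$. Let $\mathcal J=[\frac14,\frac12(1+\rho_2)]$. At the upper point $(\rho,hw(\rho))$ with $\rho\in\mathcal J$, let $\xi(\rho)=O(h)$ be the small solution of $\bN_\rho\sech\xi-\bN_3\tanh\xi=\tau$. Taking $\bar\rho=\rho$ makes $a$, $b$, $U$ and
\[
G_\tau=U-\tau W
\]
functions on $\mathcal J$. The computation behind \eqref{flux} shows that $G_\tau'=b\,a'$. In $C^2(\mathcal J)$ we have
\[
a=\rho+O(h^2),\qquad G_\tau=\frac{1-\rho^2}2\big(h\Theta(\rho)-\tau\big)+O(h^2),\qquad\text{where }\Theta=\frac{2\rho w}{1-\rho^2}.
\]
Now $\Theta(\frac14)=\frac85>\frac2{\sqrt3}=\Theta(\frac12)$, and $\Theta$ increases on $[\frac12,1)$. So for some $\delta>0$, all minimum points of $\Theta|_{\mathcal J}$ lie in $[\frac14+3\delta,\frac12]$. For small $h$, the intermediate value theorem gives $\tau\in(0,2h)$ with
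\[
\min_{\mathcal J}G_\tau=0 .
\]
The minimum is attained at an interior point $\rho_*>\frac14+2\delta$. Also $G_{-\tau}>0$ on $\mathcal J$.

At $\rho_*$ we have $b=0$. Put $a_*=a(\rho_*)$, and let $\gamma$ be the arc $\rho=a_*\cosh(z/a_*)$, $|z|\le hw(\rho_*)$. It joins the two halves of the meridian through the interior of the profile of $\Omega$. By \eqref{HJ},
\begin{equation}\label{zero}
\int_\gamma\rho\,ds=2U(\rho_*)=2\tau W(\rho_*).
\end{equation}
Suppose now that $u$ is a $(0,\tau)$-disk of index at most one.

\medskip\noindent\textit{Case 1: $\rho\le\frac14+\delta$ somewhere on $\Gamma$.}

By Lemma \ref{fold}, $\rho<a_*$ on all of $\Gamma$. Let $\bB_+$ be a nodal domain of $J$, and let $\pi=(\rho,z)\circ u$. Where $J\ne0$, $\pi$ is a local diffeomorphism, and its orientation is constant on $\bB_+$. By Lemma \ref{nodal}, $\pi(\partial\bB_+)$ consists of $\pi(\Gamma)$ and a meridian arc traversed once, passing through the equator.

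Consider points with $\rho\ge a_*$. The winding number of $\pi(\partial\bB_+)$ is $\pm1$ about those inside the profile and $0$ about those outside it. So the former have exactly one preimage in $\bB_+$ and the latter have none. As $\pi$ is open, no point of $\bB_+$ maps to the meridian in this region either. Consequently $\gamma$ lifts to an arc $\tilde\gamma\subset\overline{\bB_+}\setminus\Gamma$ with endpoints on $\partial\bB$.

Since $\alpha$ is closed, \eqref{flux} gives $|\int_{\tilde\gamma}\alpha|=2\tau W(\rho_*)$. But $J\ne0$ on $\tilde\gamma$, so $\nu_\rho^2+\nu_3^2<1$ there, and $|\int_{\tilde\gamma}\alpha|<\int_\gamma\rho\,ds$. This contradicts \eqref{zero}.

\medskip\noindent\textit{Case 2: $\rho>\frac14+\delta$ on $\Gamma$.}

After reversing the orientation if necessary, which replaces $\tau$ by $-\tau$, we have $\bar\rho=\rho$ on $\Gamma$. Let $G\ge0$ be the corresponding function $G_{\pm\tau}$. Let $\rho_-,\rho_+\in[\frac14+\delta,\rho_2]$ be the radii of the lower and upper endpoints of $\Gamma$, and $b_-,b_+$ the values of $b$ there. Reflection in $\{z=0\}$ changes the signs of $\xi,b,U,W$ and preserves $a$. So the closedness of $\alpha$ and \eqref{flux} give
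\[
G(\rho_-)+G(\rho_+)=\int_\Gamma b\,da ,
\]
with $\Gamma$ oriented from the lower endpoint to the upper one. By Lemma \ref{fold}, the right side is at most $Ch(b_-^2+b_+^2)$.

On the other hand, $G\ge0$ and $\|G\|_{C^2(\mathcal J)}\le Ch$. By Taylor's formula, $(G')^2\le ChG$ on $[\frac14+\delta,\rho_2]$. Since $G'=ba'$, it follows that
\[
b_-^2+b_+^2\le Ch\big(G(\rho_-)+G(\rho_+)\big)\le Ch^2(b_-^2+b_+^2).
\]
For small $h$ this forces $b_-=b_+=0$, contradicting the strict monotonicity of $b$.

Thus no such disk exists. For the last assertion of the theorem, take $H=0$, contact parameter $2\tau$ and $\lambda=\frac12$. \qed

\begin{thebibliography}{99}
\bibitem{BC1} H. Brezis and J.-M. Coron, \emph{Multiple solutions of $H$-systems and Rellich's conjecture}, Comm. Pure Appl. Math. 37 (1984).
\bibitem{BC2} H. Brezis and J.-M. Coron, \emph{Convergence of solutions of $H$-systems or how to blow bubbles}, Arch. Rational Mech. Anal. 89 (1985).
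\bibitem{BK} W. B\"urger and E. Kuwert, \emph{Area-minimizing disks with free boundary and prescribed enclosed volume}, J. Reine Angew. Math. 621 (2008).
\bibitem{C0} D. R. Cheng, \emph{Existence of free boundary disks with constant mean curvature in $\RR^3$}, arXiv:2203.16323.
\bibitem{C} D. R. Cheng, \emph{Existence of constant mean curvature disks in $\RR^3$ with capillary boundary condition}, arXiv:2310.08300.
\bibitem{CZ} D. R. Cheng and X. Zhou, \emph{Existence of constant mean curvature 2-spheres in Riemannian 3-spheres}, Comm. Pure Appl. Math. 76 (2023).
\bibitem{DD} L. De Masi and G. De Philippis, \emph{Min-max construction of minimal surfaces with a fixed angle at the boundary}, arXiv:2111.09913.
\bibitem{ES} C. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970).
\bibitem{GZ} R. Gao and M. Zhu, \emph{Existence of disks with prescribed mean curvature and contact angle in arbitrary codimension}, arXiv:2609.28410.
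\bibitem{G} R. Gulliver, \emph{Regularity of minimizing surfaces of prescribed mean curvature}, Ann. of Math. 97 (1973).
\bibitem{GOR} R. Gulliver, R. Osserman and H. Royden, \emph{A theory of branched immersions of surfaces}, Amer. J. Math. 95 (1973).
\bibitem{He} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris 270 (1970).
\bibitem{Ho} H. Hofer, \emph{A geometric description of the neighbourhood of a critical point given by the mountain-pass theorem}, J. London Math. Soc. 31 (1985).
\bibitem{LZZ} C. Li, X. Zhou and J. Zhu, \emph{Min-max theory for capillary surfaces}, arXiv:2111.09924.
\bibitem{L} E. Longa, \emph{Low index capillary minimal surfaces in Riemannian 3-manifolds}, arXiv:2104.05148.
\bibitem{O} R. Osserman, \emph{A proof of the regularity everywhere of the classical solution to Plateau's problem}, Ann. of Math. 91 (1970).
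\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. 178 (1997).
\bibitem{SSWZ} L. Sarnataro, D. Stryker, Z. Wang and X. Zhou, \emph{Existence of free boundary minimal disks in convex regions}, arXiv:2606.02396.
\bibitem{SW} K. Steffen and H. Wente, \emph{The non-existence of branch points in solutions to certain classes of Plateau type variational problems}, Math. Z. 163 (1978).
\bibitem{S} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988).
\end{thebibliography}

\end{document}
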